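\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\dv}{\mathrm{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Calibrated partitions of $\R^3$ and area-minimizing cones mod $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the partitions of $\R^3$ which admit a paired calibration, for arbitrary surface tensions: they are polyhedral, and the calibration can be taken constant. It follows that, for every $p$, a calibrated area-minimizing cone mod $p$ in $\R^3$ is a plane or an open book. For calibrated hypersurfaces mod odd $p$ this improves the codimension of the non-classical singular set from two to three. Whether a calibration is needed is a question of Minter and Stanbury, which we answer only in part: any other minimizing cone must have at least $12$ singular rays, and at most $\pi(p+1)$ when $p$ is odd.
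\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the isolated vertices which might occur in a surface that minimizes area mod $p$. An \emph{open book} is a union of half-planes with a common boundary line. We study the following problem, which is Question 5 in Minter--Stanbury \cite{MS}.

\begin{question}\label{question:main}
Let $\mathbf{C}$ be a $2$-dimensional cone in $\R^3$ which is area-minimizing mod $p$. Must $\mathbf{C}$ be a plane or an open book?
\end{question}

The answer is yes for $p = 2$, for $p = 3$ by Taylor \cite{taylor}, and for $p = 4$ by White \cite{white79}. Minter--Stanbury \cite{MS} obtain the same answer for any $p$ when the singular rays of $\mathbf{C}$ are crossings of smooth sheets.

For general $p$, much is known about the other strata of an $m$-dimensional minimizing hypersurface. White \cite{white86} showed that when $p$ is odd, a point with a flat tangent cone is regular. De Lellis--Hirsch--Marchese--Spolaor--Stuvard \cite{DHMSS} showed that a point with an open book tangent cone is a \emph{classical singularity}, where finitely many $C^{1,\alpha}$ sheets meet along a common $C^{1,\alpha}$ edge; see also Minter--Wickramasekera \cite{MW}. For even $p$ the flat singular points are analyzed in \cite{MW}, \cite{DHMSS2}. The remaining points form a set of dimension at most $m-2$, and Question \ref{question:main} decides whether this bound can be lowered.

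\vspace{5mm}

A hypersurface mod $p$ is locally the interface of a partition into regions labeled by $\Z_p$. The standard way to prove that a partition is minimizing is the method of \emph{paired calibrations} of Lawlor--Morgan \cite{LM} and Brakke \cite{brakke}; these are also the dual certificates for the convex relaxation of \cite{CCP}. Lawlor--Morgan gave a finite-dimensional condition under which a cone has a constant calibration. Our first result shows that in $\R^3$ variable calibrations, however rough, prove nothing more.

\begin{theorem}[Bernstein theorem for calibrated partitions]\label{thm:intro-bernstein}
Every calibrated partition of $\R^3$, with any finite number of phases and any surface tensions satisfying the triangle inequality, consists of convex polyhedra and is calibrated by constant vector fields.
\end{theorem}

This answers Question \ref{question:main} for calibrated cones, and has a consequence in all dimensions.

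\begin{theorem}[Calibrated hypersurfaces mod $p$]\label{thm:intro-reg}
For every $p$, a $2$-dimensional cone mod $p$ in $\R^3$ which is calibrated near its vertex is a plane or an open book.

If $p$ is odd and $T$ is a locally calibrated hypersurface mod $p$ in an open subset of $\R^{m+1}$, then the non-classical singular points of $T$ form a relatively closed, countably $(m-3)$-rectifiable set. When $m = 2$ this set is empty.
\end{theorem}

\begin{remark}
The dimension in Theorem \ref{thm:intro-bernstein} is sharp. Brakke \cite{brakke} calibrated the partition of $\R^4$ into the cones over the facets of a hypercube, with all tensions equal to $1$. A constant calibration would have to be a translate of $\{\pm e_k/\sqrt2\}$, and opposite vectors in this set are at distance $\sqrt2 > 1$.
\end{remark}

We do not know that minimizing cones mod $p$ are calibrated, and so \emph{we do not settle Question \ref{question:main} in full}. Without a calibration we prove the following, with no restriction on the number of sheets, the multiplicities, or the angles along the singular rays.

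\begin{theorem}[Arbitrary minimizing cones]\label{thm:intro-rays}
Let $\mathbf{C} \subset \R^3$ be an area-minimizing cone mod $p$ which is neither a plane nor an open book. Then $\mathbf{C}$ has an even number $2N$ of singular rays, and $2N \geq 12$. If $p$ is odd, then $2N \leq \pi(p+1)$.
\end{theorem}

Thus for each odd $p$ only finitely many combinatorial types remain. In the first open case $p = 5$, a counterexample would have $12$, $14$, $16$ or $18$ singular rays.

\vspace{5mm}

The main tool in both parts is that a bounded Jacobi field on a surface of quadratic area growth can be cut off at arbitrarily small cost. For Theorem \ref{thm:intro-bernstein} we apply this to translations. The comparison with two opposite, slowly cut-off translations is borrowed from Savin--Valdinoci \cite{SV}, who combine it with a maximum principle; here the calibration plays that role. For Theorem \ref{thm:intro-rays} we encode the cone by a convex polytope, using the classical Maxwell--Cremona correspondence (see \cite{aurenhammer}). The mod $p$ structure forces this polytope to carry bounded Jacobi fields other than translations, and we compute exactly the area gained or lost by opening the vertex along them.

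\section{Notation and preliminaries}\label{sec:prelim}

We write $B_r$ for the open ball of radius $r$ about the origin. Fix a finite metric space $(\cL, d)$ of \emph{labels}; the numbers $d(i,j)$ are the surface tensions.

\subsection{Partitions}

A \emph{partition} of an open set $U \subset \R^n$ is a map $u : U \to \cL$ whose level sets $\Omega_i = \{u = i\}$ have locally finite perimeter. Write $\Sigma_{ij} = \partial^*\Omega_i \cap \partial^*\Omega_j$, and let $\nu_{ij}$ be the unit normal to $\Sigma_{ij}$ pointing into $\Omega_i$. The area measure of $u$ is
\begin{gather}
\mu_u = \sum_{\{i,j\}} d(i,j)\, \haus^{n-1} \llcorner \Sigma_{ij}.
\end{gather}
We call $u$ \emph{minimizing} if $\mu_u(W) \leq \mu_w(W)$ whenever $W$ is open and $w$ is a partition with $\{u \neq w\} \subset\subset W \subset\subset U$. We call $u$ a \emph{cone} if $U = \R^n$ and $u$ is $0$-homogeneous.

A minimizing partition has a stationary area varifold, and so has tangent cones at each point. We write $S^k(u)$ for the set of points of $\spt\,\mu_u$ at which no tangent cone is invariant under a $(k+1)$-dimensional space of translations.

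For hypersurfaces mod $p$ we take
\begin{gather}
\cL = \Z_p, \qquad d(i,j) = \min\{ |t| : t \equiv i - j \bmod p\}.
\end{gather}
In a ball or in $\R^n$, the codimension-one cycles mod $p$ of locally finite mass are the boundaries mod $p$ of the chains $\sum_i i\,[\Omega_i]$, and the mass mod $p$ of such a boundary is $\mu_u$ (see \cite[4.2.26]{federer}). We work with $u$ throughout.

We shall use the following known results.
\begin{enumerate}
\item[(F1)] A stationary integral $1$-varifold in $\bbS^2$ consists of finitely many geodesic arcs \cite{AA}.
\item[(F2)] Consider a non-flat open book which is minimizing mod $p$, with multiplicities $\theta_1, \ldots, \theta_q$. Then $\theta_j < p/2$ and $\sum_j \theta_j = p$. Going around the axis in a suitable direction, the label increases by $\theta_j$ across the $j$-th page \cite[Proposition 3.5]{DHMSS}.
\item[(F3)] Let $p$ be odd and let $u$ be minimizing mod $p$. A point with a flat tangent cone is regular \cite{white86}, and a point with a non-flat open book tangent cone is a classical singularity \cite{DHMSS}.
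\item[(F4)] The stratum $S^k$ of a stationary integral varifold is countably $k$-rectifiable \cite{NV}.
\end{enumerate}

\subsection{Calibrations}

Call a family $Z = (Z_i)_{i \in \cL}$ of vector fields in $L^\infty_{loc}(U, \R^n)$ \emph{admissible} if
\begin{gather}
\dv Z_i = 0 \ \text{ weakly}, \qquad |Z_i - Z_j| \leq d(i,j) \ \text{ a.e.}
\end{gather}
Following Anzellotti \cite{anzellotti}, we pair $Z$ with a partition $w$ by setting
\begin{gather}
\langle Z, w\rangle(\zeta) = -\sum_i \int_{\{w = i\}} Z_i \cdot D\zeta, \qquad \zeta \in C^1_c(U).
\end{gather}
When $Z$ is smooth, the divergence theorem gives
\begin{gather}\label{eqn:smooth-pairing}
\langle Z, w\rangle(\zeta) = \sum_{\{i,j\}} \int_{\Sigma_{ij}} \zeta\, (Z_i - Z_j)\cdot \nu_{ij} \, d\haus^{n-1},
\end{gather}
where the interfaces are those of $w$. Mollification preserves admissibility, so for any admissible $Z$ we have $|\langle Z, w\rangle(\zeta)| \leq \int |\zeta|\, d\mu_w$. Hence the \emph{deficit}
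\begin{gather}
\delta_w = \mu_w - \langle Z, w\rangle
\end{gather}
is a non-negative Radon measure.

\begin{definition}
An admissible $Z$ \emph{calibrates} $u$ if $\delta_u = 0$. We call $u$ \emph{calibrated} if some admissible $Z$ calibrates it, and \emph{locally calibrated} if this holds in a neighborhood of every point.
\end{definition}

Suppose $Z$ calibrates $u$, and $\{u \neq w\} \subset\subset W \subset\subset U$. Choose $\zeta \in C^1_c(W)$ equal to $1$ near the closure of $\{u \neq w\}$. Then $\langle Z, w\rangle(\zeta) = \langle Z, u\rangle(\zeta)$, and therefore
\begin{gather}\label{eqn:deficit}
\delta_w(U) = \mu_w(W) - \mu_u(W).
\end{gather}
In particular, calibrated partitions are minimizing.

\subsection{The cutoff}

For large $R$, fix a smooth radial function $\phi_R : \R^3 \to [0,1]$ with
\begin{gather}
\phi_R = 1 \ \text{ on } B_{\sqrt R}, \qquad \phi_R = 0 \ \text{ off } B_R, \qquad |D\phi_R(x)| \leq \frac{3}{|x| \log R}.
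\end{gather}
If a measure $\mu$ satisfies $\mu(B_r) \leq \Lambda r^2$ for all $r$, then summing over dyadic annuli gives
\begin{gather}\label{eqn:log-cutoff}
\int |D\phi_R|^2 \, d\mu \leq \frac{c\,\Lambda}{\log R}.
\end{gather}

\section{Main theorems}\label{sec:main}

The precise form of Theorem \ref{thm:intro-bernstein} is as follows.

\begin{theorem}[Classification of calibrated partitions]\label{thm:calibrated}
A partition $u$ of $\R^3$ is calibrated if and only if there are vectors $a_i \in \R^3$, $i \in \cL$, with
\begin{gather}\label{eqn:constant}
|a_i - a_j| \leq d(i,j) \ \text{ for all } i, j, \qquad a_i - a_j = d(i,j)\,\nu_{ij} \quad \haus^2\text{-a.e. on } \Sigma_{ij}.
\end{gather}
In this case, let $I$ be the set of labels with $|\Omega_i| > 0$. There are numbers $b_i$ so that, up to null sets,
\begin{gather}\label{eqn:power}
\Omega_i = \{ x : a_i \cdot x + b_i \geq a_j \cdot x + b_j \ \text{ for all } j \in I\} \qquad \forall\, i \in I.
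\end{gather}
If $\cL = \Z_p$, then moreover $u$ is invariant under translation along some line.
\end{theorem}

Call a minimizing cone $u : \R^3 \to \Z_p$ \emph{exceptional} if it is not invariant along any line. Question \ref{question:main} asks whether exceptional cones exist. By (F1), $\spt\,\mu_u$ consists of finitely many planar sectors, the \emph{walls}, which meet along singular \emph{rays} and divide space into \emph{chambers}.

In Proposition \ref{prop:polytope} we attach to an exceptional cone a convex polytope $P \subset \R^3$ whose vertices, edges and faces correspond to the chambers, walls and rays. Here ``face'' always means $2$-dimensional face. For vertices $v, w$ of $P$ we write $d_{vw}$ for the distance in $\Z_p$ between the labels of their chambers.

\begin{definition}
A \emph{diagonal} of $P$ is a pair $\{v, w\}$ of vertices which do not lie on a common face. It is \emph{long} if $|v - w| > d_{vw}$, and \emph{short} otherwise.
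\end{definition}

\begin{theorem}[Obstructions to minimality]\label{thm:obstructions}
Let $u$ be an exceptional cone mod $p$, with polytope $P$.
\begin{enumerate}
\item No vertex of $P$ has degree four and lies on four triangular faces.
\item Suppose that every vertex of $P$ has degree four, or that $u$ has the fewest walls among exceptional cones mod $p$. Then $P$ has at least three short diagonals.
\item The surface area of $P$ is at most $4\pi \bar d^{\,2}$, where $\bar d = p^{-1}\sum_{j \in \Z_p} d(0,j)$.
\end{enumerate}
\end{theorem}

\subsection{Outline of proof}

In Section \ref{sec:calibrated} we translate a calibrated partition inside a very large ball, leaving it unchanged near infinity. The increase in area tends to zero, and by \eqref{eqn:deficit} so does the deficit. Hence one calibration serves for all translates at once, which forces its differences across interfaces to be constant.

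In Section \ref{sec:polytope} we construct $P$. The mod $p$ condition says that every face has perimeter $p$ and is bounded by a directed cycle. Consequently every vertex has even degree.

In Section \ref{sec:opening} we displace the walls parallel to themselves, without breaking up any ray. By Euler's formula there are at least two such displacements beyond the translations. Each creates finitely many new bounded walls, one for each of certain diagonals, and a long diagonal saves area. This proves Theorem \ref{thm:obstructions}. Theorems \ref{thm:intro-reg} and \ref{thm:intro-rays} are deduced in Section \ref{sec:corollaries}.

\section{Calibrated partitions}\label{sec:calibrated}

\begin{lemma}\label{lem:translates}
If $Z$ calibrates a partition $u$ of $\R^3$, then $Z$ calibrates $u(\cdot - e)$ for every $e \in \R^3$.
\end{lemma}

\begin{proof}
Comparing $u$ with a partition which is constant in $B_r$ gives $\mu_u(B_r) \leq 4\pi (\max d)\, r^2$. For large $R$ the maps
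\begin{gather}
F_\pm(x) = x \pm \phi_R(x)\, e
\end{gather}
are diffeomorphisms of $\R^3$, equal to the identity off $B_R$. Set $u_\pm = u \circ F_\pm^{-1}$.

The Jacobian of $F_\pm$ along a $2$-plane $\Pi$ is $1 \pm e \cdot D^\Pi\phi_R + O(|e|^2 |D\phi_R|^2)$, where $D^\Pi$ is the tangential gradient. The linear terms cancel when we add the two signs. So by \eqref{eqn:deficit}, the area formula and \eqref{eqn:log-cutoff},
\begin{align}
\delta_{u_+}(\R^3) + \delta_{u_-}(\R^3)
&= \mu_{u_+}(B_{2R}) + \mu_{u_-}(B_{2R}) - 2\mu_u(B_{2R}) \\
&\leq c\,|e|^2 \int |D\phi_R|^2 \, d\mu_u \leq \frac{c\,|e|^2}{\log R}.
\end{align}
Both deficits are non-negative, and $u_+ = u(\cdot - e)$ on $B_{\sqrt R - |e|}$. Letting $R \to \infty$ shows that $\delta_{u(\cdot - e)} = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:calibrated}]
If \eqref{eqn:constant} holds, then the constant fields $a_i$ calibrate $u$, by \eqref{eqn:smooth-pairing}.

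Conversely, let $Z$ calibrate $u$. By Lemma \ref{lem:translates}, so does $Z(\cdot + e)$ for every $e$. Let $Y$ be a mollification of $Z$. The pairing is linear in $Z$, so $Y(\cdot + e)$ also calibrates $u$ for every $e$. By \eqref{eqn:smooth-pairing},
\begin{gather}\label{eqn:all-e}
(Y_i - Y_j)(x + e) \cdot \nu_{ij}(x) = d(i,j) \qquad \text{for } \haus^2\text{-a.e. } x \in \Sigma_{ij}.
\end{gather}
Use a countable dense set of $e$ and the continuity of $Y$ to see that, for a.e.\ $x \in \Sigma_{ij}$, \eqref{eqn:all-e} holds for all $e$ simultaneously. Now take $e = -x$ and $a_i = Y_i(0)$. Since $|a_i - a_j| \leq d(i,j)$, we obtain \eqref{eqn:constant}.

We prove \eqref{eqn:power}. The vector field $V(x) = a_{u(x)}$ has derivative
\begin{gather}\label{eqn:DV}
DV = \sum_{\{i,j\}} d(i,j)\, \nu_{ij}\otimes\nu_{ij}\ \haus^2\llcorner\Sigma_{ij},
\end{gather}
which is symmetric and positive semi-definite. So $V = D\Phi$ for a convex function $\Phi$. A convex function has at most one supporting affine function of each slope, and hence $\Phi(x) = \max_{i \in I} (a_i \cdot x + b_i)$ for some $b_i$. On each of the convex open sets where $D\Phi$ takes a fixed value, the trace of \eqref{eqn:DV} shows $\mu_u = 0$, so $u$ is constant there. In particular the $a_i$, $i \in I$, are distinct, and \eqref{eqn:power} follows.

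Finally let $\cL = \Z_p$. We claim that each polyhedron $\Omega_i$ has at most two facets. If $\Omega_j$ shares a facet with $\Omega_i$, write $j - i \equiv t_j$ with $|t_j| = d(i,j) = |a_j - a_i|$. Were there three facets, two of these integers would have the same sign, say $t_j$ and $t_k$ with $|t_j| \leq |t_k|$. Then
\begin{gather}
|a_k - a_j| \leq d(j,k) \leq |t_k| - |t_j| = |a_k - a_i| - |a_j - a_i|.
\end{gather}
So $a_j - a_i$ and $a_k - a_i$ point in the same direction. These are outer normals to two different facets of a convex polyhedron, which is impossible.

A polyhedron in $\R^3$ with at most two facets contains a line, say with direction $y$. By \eqref{eqn:power} we then have $(a_i - a_j)\cdot y = 0$ for all $j \in I$. Hence $u$ is invariant in the direction $y$.
\end{proof}

\section{The polytope of a cone}\label{sec:polytope}

In this section and the next we take $\cL = \Z_p$, and make no use of calibrations.

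\begin{prop}\label{prop:polytope}
Let $u$ be an exceptional cone. There is a $3$-dimensional convex polytope $P$, unique up to translation, with the following properties.
\begin{enumerate}
\item[A)] The chambers, walls and rays of $u$ are the normal cones of the vertices, edges and faces of $P$. Each edge $vw$ has length $d_{vw}$, which is less than $p/2$.
\item[B)] Direct each edge so that the label increases along it by its length. Then the boundary of each face is a directed cycle of length $p$.
\item[C)] The edges at a vertex are alternately incoming and outgoing. So each vertex has even degree, at least four.
\item[D)] The faces can be colored with two colors so that adjacent faces differ. There is the same number $N$ of faces of each color.
\end{enumerate}
\end{prop}

\begin{proof}
We assign a vector to each chamber by the following rule: on crossing a wall of multiplicity $\theta$ in the direction of its unit normal $\nu$, the vector increases by $\theta\nu$. Stationarity along a ray says that the conormals of the walls there, weighted by multiplicity, sum to zero. Rotating by $90^\circ$ about the ray, the increments $\theta\nu$ around it also sum to zero. Small loops around the rays generate the fundamental group of their complement, so the rule is consistent. We obtain a piecewise constant field $V$, unique up to a constant.

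The function $\Phi(x) = V(x)\cdot x$ is continuous. Along any line which misses the closed rays and is transverse to the walls, it is piecewise linear and its slope jumps upwards. Hence $\Phi$ is convex. It is therefore the support function of the convex hull $P$ of the values of $V$, and it fails to be differentiable exactly on $\spt\,\mu_u$. If $P$ lay in a plane then every chamber, and so $u$, would be invariant in the normal direction. So $\dim P = 3$.

Near a point of a ray, $u$ coincides with an open book, which is minimizing by scaling. Now (F2) gives the bound in A), and also B). Two consecutive edges at a vertex lie on a common face, so B) implies C).

For D), color a face according to whether its boundary runs clockwise or anticlockwise when seen from outside. Adjacent faces share a directed edge, and so have different colors. Every edge lies on one face of each color, so the total edge length is $p$ times the number of faces of either color.
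\end{proof}

\begin{lemma}\label{lem:count}
Let $P$ have $n_0$ vertices and $n_1$ edges, and put $\xi = n_1 - 3N$. Then $\xi = \sum (k - 3)$, where the sum runs over the faces of either color and $k$ is the number of sides. Moreover
\begin{gather}\label{eqn:count}
n_0 = N + \xi + 2, \qquad \sum_v (\deg v - 4) = 2(N - 4 - \xi).
\end{gather}
In particular $N \geq 4 + \xi$, and at least $6 + 2\xi$ vertices have degree four.
\end{lemma}

\begin{proof}
The first claim holds because every edge lies on one face of each color. Euler's formula $n_0 - n_1 + 2N = 2$ gives \eqref{eqn:count}. By Proposition \ref{prop:polytope} C), at most $N - 4 - \xi$ vertices have degree greater than four.
\end{proof}

\section{Opening the vertex}\label{sec:opening}

Fix an exceptional cone $u$, with polytope $P$.

\subsection{Heights}

A \emph{height} is a real function $h$ on the vertices of $P$ which agrees with an affine function on the vertices of each face. We say that a vertex $v$ \emph{wins at} $x \in \R^3$ if it maximizes $v \cdot x + h(v)$. Let $u_h(x)$ be the label of the winning vertex, which is unique for a.e.\ $x$, and let $W_{vw}$ be the set where both $v$ and $w$ win.

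Thus $u_0 = u$, and affine heights give the translates of $u$. For a general height, $u_h$ is obtained far from the origin by a parallel displacement of each wall and each ray of $u$.

\begin{lemma}\label{lem:ties}
Suppose $v \neq w$ both win at $x$, and $vw$ is not an edge of $P$.
\begin{enumerate}
\item If $v$ and $w$ lie on a common face, then every vertex of that face wins at $x$.
\item If $\{v,w\}$ is a diagonal, then $|x| \leq c(P) \max|h|$.
\end{enumerate}
\end{lemma}

\begin{proof}
An affine function on a convex polygon which is maximal at two non-adjacent vertices is constant. This gives (1). In case (2), the midpoint $o$ of $v$ and $w$ is interior to $P$, and $(z - o)\cdot x \leq 2\max|h|$ for all $z \in P$.
\end{proof}

\begin{prop}\label{prop:energy}
For every height $h$,
\begin{gather}\label{eqn:energy}
E(h) := \sum_{\text{diagonals } \{v,w\}} \big( d_{vw} - |v - w| \big)\, \haus^2(W_{vw}) \ \geq\ 0.
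\end{gather}
If $E(h) = 0$, then $u_h$ is minimizing.
\end{prop}

\begin{proof}
Let $V_R(x)$ be the vertex which maximizes $v\cdot x + \phi_R(x) h(v)$, and let $u^R(x)$ be its label. Then $u^R = u_h$ on $B_{\sqrt R}$, while $u^R = u$ and $V_R = V$ off $B_R$. Here $V$ is the field of Proposition \ref{prop:polytope}, and satisfies $\dv V = \mu_u$.

Let $W^R_{vw}$ be the set where both $v$ and $w$ are maximizers. It lies in
\begin{gather}\label{eqn:tie-surface}
\{ x : (v - w)\cdot x + (h(v) - h(w))\,\phi_R(x) = 0\}.
\end{gather}
Since $\sup|D\phi_R| \to 0$, for large $R$ the set \eqref{eqn:tie-surface} is a smooth graph of small slope over $(v - w)^\perp$. In particular it has area at most $cr^2$ in $B_r$. Its unit normal $\nu$, pointing to the side where $v$ is preferred, is a positive multiple of $v - w + (h(v) - h(w))D\phi_R$. Three vertices are never collinear, so for large $R$ the points where three vertices tie lie in finitely many smooth curves.

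The measures $\dv V_R$ and $\dv V$ have the same total mass on $B_{2R}$. Therefore
\begin{gather}\label{eqn:comparison}
\mu_{u^R}(B_{2R}) - \mu_u(B_{2R}) = \sum_{\{v,w\}} \int_{W^R_{vw} \cap B_{2R}} \big( d_{vw} - (v - w)\cdot\nu \big)\, d\haus^2.
\end{gather}
At each $x$ we may apply Lemma \ref{lem:ties} to the height $\phi_R(x) h$. There are three kinds of pair in \eqref{eqn:comparison}.

If $vw$ is an edge, then $d_{vw} = |v - w|$, and the integrand lies between $0$ and $c|D\phi_R|^2$. By \eqref{eqn:log-cutoff} the integral is $O(1/\log R)$.

If $v, w$ are non-adjacent vertices of a face, then at least three vertices tie on $W^R_{vw}$. So this set is $\haus^2$-null.

If $\{v,w\}$ is a diagonal, then $W^R_{vw}$ lies in a ball independent of $R$. So for large $R$ it equals $W_{vw}$, and $\nu = (v - w)/|v - w|$ there.

We conclude that
\begin{gather}
\mu_{u^R}(B_{2R}) - \mu_u(B_{2R}) = E(h) + O(1/\log R),
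\end{gather}
and \eqref{eqn:energy} follows from the minimality of $u$. Suppose $E(h) = 0$ and some compactly supported change lowered the area of $u_h$. For large $R$ the same change could be made to $u^R$, giving a competitor with less area than $u$. So $u_h$ is minimizing.
\end{proof}

For each vertex $v$, the set where $v$ wins is a non-empty polyhedron containing no line. At an extreme point $x_0$ of this set, the convex hull $Q$ of the winning vertices is $3$-dimensional and contains $v$. We call such a $Q$ a \emph{piece} of $h$.

\begin{lemma}\label{lem:split}
Let $h$ be a height which is not affine, and suppose every diagonal with $\haus^2(W_{vw}) > 0$ is long. Then each piece $Q$ of $h$ is the polytope of an exceptional cone, every edge of $Q$ is an edge of $P$, and $Q \neq P$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:energy}, we have $\haus^2(W_{vw}) = 0$ for every diagonal, and $u_h$ is minimizing.

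Near the point $x_0$ defining $Q$, the regions where the various vertices win are the normal cones of the vertices of $Q$, translated to $x_0$. If $vw$ is an edge of $Q$ then $\haus^2(W_{vw}) > 0$, so $\{v,w\}$ is not a diagonal of $P$. By Lemma \ref{lem:ties} (1) it must be an edge of $P$, and so $d_{vw} = |v - w| > 0$.

Hence near $x_0$ the minimizing partition $u_h$ coincides with a cone whose walls are the normal cones of the edges of $Q$, with the edge lengths as multiplicities. This cone is exceptional, and its polytope is $Q$. If we had $Q = P$ then all vertices would tie at $x_0$, and $h$ would be affine.
\end{proof}

\subsection{Proof of Theorem \ref{thm:obstructions}}

\begin{proof}[Proof of (1)]
Suppose $v$ has neighbors $w_1, \ldots, w_4$ in cyclic order, and lies only on triangles. Let $h(v) = -1$, and $h = 0$ at all other vertices. This is a height. It is not affine: otherwise $P$ would be a pyramid with apex $v$, and would have vertices of degree three.

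We make an observation. Suppose $z \neq v$ wins at $x$, and $v \cdot x > z\cdot x$. Since $z$ does not maximize the linear function $x$ on $P$, it has a neighbor where this function is larger. That neighbor can only be $v$. So $z$ is one of the $w_i$.

Now let both ends of a diagonal win at some $x \neq 0$. Neither end is $v$, since by the observation the other would be adjacent to $v$. They cannot both maximize $x$ on $P$, as they would then lie on a common face. So the observation applies to both, and the diagonal is $\{w_1, w_3\}$ or $\{w_2, w_4\}$.

The edges $vw_1$ and $vw_3$ are both incoming or both outgoing, and do not point in the same direction in $\R^3$. Hence
\begin{gather}
d_{w_1w_3} \leq \big|\, |w_1 - v| - |w_3 - v| \,\big| < |w_1 - w_3|,
\end{gather}
and likewise for $\{w_2, w_4\}$. So Lemma \ref{lem:split} applies. By the observation, a piece containing $v$ has its vertices among $v, w_1, \ldots, w_4$. But the polytope of an exceptional cone has at least six vertices, by Lemma \ref{lem:count}. This is a contradiction.
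\end{proof}

\begin{proof}[Proof of (2)]
Let $H$ be the vector space of heights. A face with $k$ sides imposes $k - 3$ linear conditions on $h$. Writing $n_2 = 2 - n_0 + n_1$ for the number of faces, we get
\begin{gather}
\dim H \geq n_0 - (2n_1 - 3n_2) = 6 + n_1 - 2n_0 \geq 6,
\end{gather}
because every vertex has degree at least four. The affine functions have dimension four. So we can choose a $2$-plane in $H$ containing no non-zero affine function; let $S$ be its unit circle.

For a diagonal $\{v,w\}$, let $K_{vw}$ be the set of heights for which $W_{vw} \neq \emptyset$. This is the projection of a polyhedral cone in $H \times \R^3$, so it is closed. Suppose both $h$ and $-h$ lie in $K_{vw}$. Then there are affine functions with $\beta \leq h \leq \alpha$ at all vertices, and with equality at $v$ and $w$. So $\alpha - \beta$ is non-negative on $P$ and vanishes at an interior point. Hence $\alpha = \beta$, and $h$ is affine. It follows that $K_{vw} \cap S$ contains no antipodal pair.

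Two closed sets without antipodal pairs cannot cover a circle, since each would be both the complement and the antipodal image of the other. So if $P$ has at most two short diagonals, there is an $h \in S$ with $W_{vw} = \emptyset$ for every short diagonal. Lemma \ref{lem:split} then gives a polytope $Q \neq P$ of an exceptional cone, all of whose edges are edges of $P$.

This cone has fewer walls than $u$, which excludes the second alternative in (2). Under the first alternative, each vertex of $Q$ has degree at least four in $Q$, and so $Q$ contains all four edges of $P$ at that vertex. The edge graph of $P$ is connected, so $Q = P$. Again we have a contradiction.
\end{proof}

\begin{proof}[Proof of (3)]
Replacing $u$ by the constant $j$ in $B_1$ gives $\mu_u(B_1) \leq \int_{\bbS^2} d(u, j)\,d\haus^2$. Average over $j \in \Z_p$ to obtain $\mu_u(B_1) \leq 4\pi\bar d$. On the other hand, by Proposition \ref{prop:polytope} A),
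\begin{gather}
\mu_u(B_1) = \frac12 \sum_{\text{edges}} (\text{length})\cdot(\text{exterior dihedral angle}) =: M(P),
\end{gather}
which is the total mean curvature of $P$. Minkowski's inequality $M(P)^2 \geq 4\pi\,\haus^2(\partial P)$ (see \cite{schneider}) finishes the proof.
\end{proof}

\section{Corollaries}\label{sec:corollaries}

\subsection{Calibrated hypersurfaces}

\begin{lemma}\label{lem:blow-up}
Let $u$ be a locally calibrated partition in $\R^n$, $n \geq 3$. If a tangent cone of $u$ has the form $u_0(x,y) = w(x)$ on $\R^3\times\R^{n-3}$, then $w$ is calibrated.
\end{lemma}

\begin{proof}
Let $u_k \to u_0$ be the rescalings of $u$, whose level sets converge in $L^1_{loc}$. Let $Z^k$ be the corresponding rescalings of a calibration. They are uniformly bounded, so along a subsequence they converge weakly-$*$ to a bounded admissible $Z$ on $\R^n$. For $\zeta \geq 0$, lower semicontinuity of area gives
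\begin{gather}
\langle Z, u_0\rangle(\zeta) = \lim_k \langle Z^k, u_k\rangle(\zeta) = \lim_k \int \zeta\, d\mu_{u_k} \geq \int\zeta\, d\mu_{u_0}.
\end{gather}
So $Z$ calibrates $u_0$.

The same is true of the averages of $Z(x, y + y')$ over $|y'| < L$, and of any weak-$*$ limit of these as $L \to \infty$. Such a limit does not depend on $y$, so its $\R^3$-components form an admissible family on $\R^3$. Testing with products $\zeta_1(x)\zeta_2(y)$ shows that this family calibrates $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro-reg}]
A cone is its own tangent cone at the vertex. So the first assertion follows from Lemma \ref{lem:blow-up} and Theorem \ref{thm:calibrated}.

For the second, work locally, and let $u$ be the partition corresponding to $T$. By the same two results, a tangent cone which is invariant in $m-2$ directions is invariant in $m-1$ directions. Hence $S^{m-2}(u) = S^{m-3}(u)$, where $S^{-1} = \emptyset$. By (F3), $S^{m-2}(u)$ is exactly the set of points of the support which are neither regular nor classical, and this set is relatively closed. Rectifiability follows from (F4).
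\end{proof}

\subsection{The number of singular rays}

\begin{proof}[Proof of Theorem \ref{thm:intro-rays}]
The cone is exceptional, so by Proposition \ref{prop:polytope} it has $2N$ singular rays. Take $\xi$ as in Lemma \ref{lem:count}. If $\xi = 0$ then all faces of $P$ are triangles and some vertex has degree four, contrary to Theorem \ref{thm:obstructions} (1). So $\xi \geq 1$ and $N \geq 5$.

Suppose $N = 5$. Then $\xi = 1$, and $P$ has eight vertices, all of degree four. It has two quadrilateral faces $F$ and $G$, and its other faces are triangles. By Theorem \ref{thm:obstructions} (1) every vertex lies on $F$ or $G$, so these two faces are disjoint. We show that every diagonal is long, which contradicts Theorem \ref{thm:obstructions} (2).

A diagonal has the form $\{a, w\}$ with $a \in F$ and $w \in G$. The two edges at $a$ which are not sides of $F$ end on $G$, and are consecutive at $a$. So they bound a triangle, which we name so that its directed boundary is $a \to b_+ \to b_- \to a$. Then $b_+ \to b_-$ is a side of $G$. The rest of $\partial G$ is a directed path from $b_-$ to $b_+$ through $w$, of length
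\begin{gather}
p - |b_+ - b_-| = |a - b_-| + |a - b_+|.
\end{gather}
Let $s_\pm$ be the distance from $w$ to $b_\pm$ along this path. For at least one choice of sign we have $s_\pm \leq |a - b_\pm|$. With that sign, the labels of $a$ and $w$ differ by $|a - b_\pm| - s_\pm$. Therefore
\begin{gather}
d_{aw} \leq |a - b_\pm| - s_\pm \leq |a - b_\pm| - |w - b_\pm| < |a - w|,
\end{gather}
where the last inequality is strict because $w$ does not lie on the edge $ab_\pm$. This proves $N \geq 6$.

Now let $p$ be odd. Edge lengths are positive integers, so if $p = 3$ then every face is a triangle, which we have excluded. So $p \geq 5$. We have $\bar d = (p^2-1)/(4p)$, and by Lemma \ref{lem:polygon} each face has area at least $\frac14\sqrt{p(p-2)}$. Theorem \ref{thm:obstructions} (3) gives
\begin{gather}
2N \leq \frac{\pi\,(p^2-1)^2}{p^2\sqrt{p(p-2)}} \leq \pi(p+1).
\end{gather}
The last inequality is equivalent to $p^4 - 4p^3 + p^2 + 2p - 1 \geq 0$, which holds for $p \geq 4$.
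\end{proof}

\begin{remark}
The argument recovers the known classification of cones for $p = 3$, where $\xi = 0$. It also recovers $p = 4$: there every face is a rhombus, so $\xi = N$, contrary to Lemma \ref{lem:count}. For $p \geq 5$, Question \ref{question:main} remains open. By Theorem \ref{thm:obstructions} (2), what is left is to rule out polytopes with three or more short diagonals.
\end{remark}

\section{Appendix}

We used the following elementary bound. See \cite{BKM} for a general study of polygons of least area with given sides.

\begin{lemma}\label{lem:polygon}
A convex polygon with integer side lengths and odd perimeter $p$ has area at least $\frac14\sqrt{p(p-2)}$.
\end{lemma}

\begin{proof}
Among the convex polygons with the given cyclic sequence of sides, allowing straight angles and collapse to a segment, choose one of least area. It is not a segment, for then its perimeter would be even. Merge sides which meet at a straight angle; the side lengths remain integers.

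Suppose at least four vertices remain. Four of them span a strictly convex quadrilateral, with sides $l_1, \ldots, l_4$ and a pair of opposite angles $\alpha$, $\gamma$. Flex this quadrilateral slightly, keeping its side lengths fixed and carrying the rest of the polygon rigidly with its sides. The polygon stays convex. By Bretschneider's formula, the squared area of the quadrilateral is a constant minus $l_1l_2l_3l_4\cos^2\frac{\alpha+\gamma}{2}$. The sum $\alpha + \gamma \in (0, 2\pi)$ is strictly monotone along the flex, and $\cos^2(t/2)$ has no local maximum in $(0,2\pi)$. So the area can be decreased, a contradiction.

The minimizer is therefore a triangle with integer sides. By Heron's formula its area $A$ satisfies $16A^2 = p\,xyz$, where $x, y, z$ are positive integers with sum $p$. Since $xyz \geq p - 2$, the Lemma follows.
\end{proof}

\end{document}
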